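\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathptmx,enumerate}
\usepackage[letterpaper,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{PR}[theorem]{Proposition}
\newtheorem{RE}[theorem]{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\zB}{\mathcal B}
\newcommand{\tr}{\mathbin{\triangle}}
\DeclareMathOperator{\cycle}{cycle}
\DeclareMathOperator{\ecycle}{ecycle}

\title{Isomorphism for even cycle matroids:\\ a short proof for split and quad siblings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whitney's theorem explains how two graphs with the same cycles are related.
The corresponding question for signed graphs with the same even cycles was answered by Guenin, Pivotto and Wollan for two classes of pairs, the split siblings and the quad siblings.
We give a short proof of both of their theorems.
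Instead of uncrossing sequences of Whitney-flips, we find a single two-terminal subgraph on which two graphs agree, and use induction.
For quad siblings, a count of neighbours then determines the structure.
Apart from elementary facts on graphs and matroids, only Whitney's theorem is assumed.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our matroid terminology is that of Oxley~\cite{Oxley}, and all matroids below are binary.
Graphs may have loops and parallel edges.
Graphs that we compare have the same edge set $E$, and they are {\em equal} if they differ only in the names of vertices or in isolated vertices.
As in~\cite{GPW}, the position of a loop is ignored, so loops do not count when we speak of incidences, blocks or connectivity.
A connected graph with at least two vertices and no cut vertex is {\em $2$-connected}.

For $X\subseteq E$, write $\bar X=E-X$, and let $G[X]$ be the subgraph formed by $X$.
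The {\em boundary} $\zB_G(X)$ consists of the vertices that meet both $X$ and $\bar X$.
The other vertices of $G[X]$ form the {\em interior} of $X$.
The {\em cut} $\delta_G(U)$ consists of the edges with exactly one end in $U$, and $\delta_G(u)$ is the {\em star} of the vertex $u$.
A {\em cycle} is an edge set in which all degrees are even, and a {\em circuit} is a minimal non-empty cycle.
Graphs with the same cycles are {\em equivalent}.
If $\zB_G(X)=\{u_1,u_2\}$, the {\em Whitney-flip} (or {\em flip}) on $X$ exchanges $u_1$ and $u_2$ as ends of the edges of $X$.

\begin{theorem}[Whitney~\cite{Whitney}]\label{whitney}
Two $2$-connected graphs are equivalent exactly when a sequence of flips turns one into the other.
In particular, a $2$-connected graph with no $2$-vertex cut is equal to every graph equivalent to it.
\end{theorem}

In a {\em signed graph} $(G,\Sigma)$, where $\Sigma\subseteq E$, a cycle $C$ is {\em even} or {\em odd} according to the parity of $|C\cap\Sigma|$.
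The even cycles are the cycles of a matroid, the {\em even cycle matroid} $\ecycle(G,\Sigma)$.
The Isomorphism Problem asks how two signed graphs representing the same matroid are related.
By Whitney's work it suffices to consider {\em siblings}, that is, representations $(G_1,\Sigma_1)$ and $(G_2,\Sigma_2)$ with $G_1$ and $G_2$ inequivalent.

For graphic matroids the problem was settled by Shih~\cite{Shih} and, independently, by Gerards, Lov\'asz, Schrijver, Seymour and Truemper (see~\cite{GPW}).
A shorter proof of Shih's theorem is due to Ferchiou and Guenin~\cite{FG}.
Guenin, Pivotto and Wollan~\cite{GPW} went beyond the graphic case by classifying split siblings and quad siblings; see also~\cite{Pivotto}.
Their two main results are Theorems~\ref{split} and~\ref{quad} below.
Their proof, the only one we know of, uses a theory of flowers to rearrange a sequence of flips into a non-crossing one, and then analyses the sequences that can result.

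The proof given here never manipulates a sequence of flips.
It rests on two facts.
First, two equivalent graphs can be made to agree on some two-terminal subgraph without disturbing two prescribed vertices (Proposition~\ref{lobe}).
Second, in irreducible quad siblings, a common connected subgraph away from the split vertices has at least four neighbours, suitably counted (Lemma~\ref{four}).

Several ingredients are not new.
Templates, and the plan of normalizing a template before reading off the outcome, come from~\cite{GPW}, as does the minimal choice in Section~\ref{sec:split}.
The case $k=0$ of Proposition~\ref{star} is essentially Proposition~18 of~\cite{GPW}, with a different proof.
Lemma~\ref{four} does the work of Lemmas~35 and~39 there, and the passage from a cut to a separation in Lemma~\ref{typeA} follows Lemmas~36 and~37 there.
The subgraphs we find lie in the leaves of Tutte's decomposition along $2$-separations~\cite{Tutte}.
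Induction on such separations is familiar from the short proofs of Whitney's theorem by Truemper~\cite{Truemper} and Wagner~\cite{Wagner}.

Section~\ref{sec:prelim} collects basic facts, and Section~\ref{sec:statements} states the two theorems.
Section~\ref{sec:flips} concerns equivalent graphs only.
The theorems are proved in Sections~\ref{sec:split} and~\ref{sec:quad}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cycles and co-cycles}

Every cut of $G$ is a co-cycle of $\ecycle(G,\Sigma)$.
Write $\cycle(G)$ for the cycle space of $G$.

\begin{RE}\label{common}
If siblings $(G_1,\Sigma_1)$ and $(G_2,\Sigma_2)$ represent $M$, then the cycles of $M$ are the common cycles of $G_1$ and $G_2$.
\end{RE}
\begin{proof}
The cycles of $M$ form a subspace of $\cycle(G_1)\cap\cycle(G_2)$ that has codimension at most one in each $\cycle(G_i)$.
The intersection is a proper subspace of one of the two.
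\end{proof}

Thus the two graphs determine which cycles are even, and so they determine each $\Sigma_i$ up to adding a cut.
We therefore omit the signatures and call $G_1$ and $G_2$ siblings.

\subsection{Connectivity}

A $3$-connected matroid with at least four elements has no cycle or co-cycle of size one or two.

\begin{PR}\label{conn}
Let $M=\ecycle(G,\Sigma)$ be $3$-connected with $|E|\geq4$.
If $|X|,|\bar X|\geq2$, then $|\zB_G(X)|\geq2$, and $|\zB_G(X)|\geq3$ when $X$ contains no odd cycle.
Moreover, $G$ is $2$-connected.
\end{PR}
\begin{proof}
Let $r$ be the rank function of $\cycle(G)$.
Let $\epsilon(X)$ be $1$ if $X$ contains an odd cycle and $0$ otherwise.
The rank function of $M$ is $r+\epsilon$, and $\epsilon(\bar X)\leq\epsilon(E)$, so
\[
2\leq r(X)+r(\bar X)-r(E)+\epsilon(X)\leq\max\{|\zB_G(X)|-1,0\}+\epsilon(X).
\]
This gives both bounds.
If $G$ had more than one block, an end block $X$ would have $|\zB_G(X)|\leq1$.
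Then $X$ or $\bar X$ would be a cut of size one, which is impossible.
\end{proof}

\subsection{Splitting a vertex}

Let $v$ be a vertex of $H$, and let $\alpha$ consist of edges of $\delta_H(v)$ and loops.
To {\em split $v$ according to $\alpha$}, replace $v$ by two {\em terminals} $v^-$ and $v^+$.
The edges of $\delta_H(v)\cap\alpha$ go to $v^-$, the other edges of $\delta_H(v)$ go to $v^+$, and the loops in $\alpha$ now join $v^-$ to $v^+$.
The star of $v^-$ is $\alpha$, which gives the following.

\begin{RE}\label{splitting}
The cycles of the new graph are the cycles $C$ of $H$ with $|C\cap\alpha|$ even.
They do not change if $H$ is replaced by an equivalent graph or a cut of $H$ is added to $\alpha$.
\end{RE}

\section{Even cycle isomorphism}\label{sec:statements}

\subsection{The classes of split siblings and quad siblings}

Let $H_1$ and $H_2$ be equivalent graphs.
For $i=1,2$, form $G_i$ from $H_i$ by splitting a vertex $v_i$ according to $\alpha_i$.
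If $G_1$ and $G_2$ are inequivalent, they are {\em split siblings}, and the data $(H_i,v_i,\alpha_i)_{i=1,2}$ form their {\em split-template}.

Alternatively, form $G_i$ by splitting two distinct vertices $v_i$ and $w_i$ of $H_i$ according to $\alpha_i$ and $\beta_i$, where no loop lies in $\alpha_i\cap\beta_i$ and
\[
\Gamma:=\alpha_1\tr\beta_1\tr\alpha_2\tr\beta_2\quad\text{is a cut of }H_1.
\]
If $G_1$ and $G_2$ are inequivalent, they are {\em quad siblings}, and the data form their {\em quad-template}.
In both constructions $\ecycle(G_1,\alpha_2)=\ecycle(G_2,\alpha_1)$.

Two templates are {\em compatible} if their graphs are equivalent and their corresponding edge sets differ by cuts.
By Remark~\ref{splitting}, passing to a compatible template replaces each $G_i$ by an equivalent graph.
A {\em swap} at $v_i$ adds $\delta_{H_i}(v_i)$ to $\alpha_i$, and a swap at $w_i$ adds $\delta_{H_i}(w_i)$ to $\beta_i$.
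Swaps only rename terminals.

Seven kinds of {\em twins} are defined below.
Two graphs are {\em siblings} of a given kind if they are equivalent, in some order, to twins of that kind.

\subsection{Isomorphism for split siblings}

\begin{theorem}[{\cite[Theorem 12]{GPW}}]\label{split}
Split siblings that represent a $3$-connected matroid are simple siblings, are nova siblings, or can be reduced.
\end{theorem}

\subsubsection{Simple twins}
These arise from a split-template with $H_1=H_2$.

\subsubsection{Nova twins}
In a $2$-connected graph, a {\em $2$-separation} is a set $X$ with two boundary vertices and $|X|,|\bar X|\geq2$.
A {\em w-star} with center $v$ is a family of disjoint $2$-separations $X_1,\dots,X_k$ such that $\zB(X_j)=\{v,u_j\}$, the $u_j$ are distinct, and $X_j$ contains no edge $vu_j$.
We call the $X_j$ {\em petals}.

A $2$-separation $X$ of a signed graph {\em has handcuffs} if it contains odd circuits $C_1,C_2$ as follows.
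Each uses one boundary vertex of $X$ and avoids the other, and they use different ones.
They either intersect in a path (possibly a single vertex), or they are disjoint and joined by a path in the interior of $X$.

{\em Nova twins} arise from a split-template in which $H_2$ is obtained from the $2$-connected graph $H_1$ by flipping the members of a family $\mathbb S$, where for $i=1,2$:
\begin{enumerate}[\;\;\;(N1)]
\item $\mathbb S$ is a w-star of $H_i$ with center $v_i$;
\item every subset of a petal that has the same boundary as the petal is a $2$-separation with handcuffs in $(H_i,\alpha_1\tr\alpha_2)$.
\end{enumerate}

\subsubsection{Reduction}
Split siblings {\em can be reduced} if some set $X$ has boundary $\{v_i^-,v_i^+\}$ in $G_i$ for $i=1,2$, and both $G_1[X],G_2[X]$ and $G_1[\bar X],G_2[\bar X]$ are split siblings.

\subsection{Isomorphism for quad siblings}

\begin{theorem}[{\cite[Theorem 15]{GPW}}]\label{quad}
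Quad siblings that represent a $3$-connected non-graphic matroid are shuffle, tilt, twist, widget or gadget siblings, or are $\Delta$-reducible.
\end{theorem}

In the definitions that follow, any of the individually named edges may be absent.

\subsubsection{Shuffle twins}
Let $a,b,c,d$ be distinct vertices of $G_1$.
Partition $E$ into four possibly empty sets with boundaries inside $\{a,b,c,d\}$.
Obtain $G_2$ by applying the permutations $\mathrm{id}$, $(ab)(cd)$, $(ac)(bd)$, $(ad)(bc)$ to the ends of the edges in the four sets, respectively.

\subsubsection{Tilt twins and twist twins}
Take disjoint graphs $F_1$ and $F_2$, where $F_j$ has distinct, possibly isolated, vertices $a_j,b_j,c_j,d_j$.
Form $G_1$ and $G_2$ by identifying vertices and adding edges $e,f,g,h$ as follows.
\[
\begin{array}{ll|l|l}
&&\text{identifications}&\text{new edges}\\\hline
\text{tilt}&G_1&c_1=c_2,\ d_1=d_2&e,f:a_1a_2;\quad g,h:b_1b_2\\
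&G_2&a_1=a_2,\ b_1=b_2&e,g:c_1c_2;\quad f,h:d_1d_2\\\hline
\text{twist}&G_1&b_1=b_2,\ c_1=c_2,\ d_1=d_2&e,f:a_1a_2;\quad g,h:b_1c_1\\
&G_2&a_1=a_2,\ b_1=c_2,\ c_1=b_2&e,g:b_1c_1;\quad f,h:d_1d_2
\end{array}
\]

\subsubsection{Widget twins and gadget twins}
Let $J=\{2\}$ for widgets and $J=\{1,2\}$ for gadgets.
Let $H_1$ have loops $\ell_1,\dots,\ell_4$ and distinct vertices $v$, $w_1$, $w_2$ and $z_j$ $(j\in J)$.
For $j\in J$, the star of $w_j$ consists of edges $a_j,b_j$ to $v$ and edges $c_j,d_j$ to $z_j$.
For widgets, two further edges $e,f$ join $v$ to $w_1$.
Let $\gamma$ be a set of unnamed edges at $v$.
Obtain $H_2$ by flipping $\delta(w_j)$ for each $j\in J$, and put $v_1=v_2=v$.
The twins arise from the quad-template with the following sets.
\[
\begin{array}{c|l|l}
&\text{widget}&\text{gadget}\\\hline
\alpha_1&\gamma\cup\{e,a_2,\ell_1,\ell_2\}&\gamma\cup\{a_1,a_2,\ell_1,\ell_2\}\\
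\beta_1&\{e,f,\ell_3,\ell_4\}&\{a_1,c_1,\ell_3,\ell_4\}\\
\alpha_2&\gamma\cup\{f,c_2,\ell_1,\ell_3\}&\gamma\cup\{c_1,c_2,\ell_1,\ell_3\}\\
\beta_2&\{a_2,c_2,\ell_2,\ell_4\}&\{a_2,c_2,\ell_2,\ell_4\}
\end{array}
\]

\subsubsection{$\Delta$-reduction}
Siblings are {\em $\Delta$-reducible} if, up to equivalence, there is a set $X$ such that $G_1[X]=G_2[X]$ is connected, contains no odd cycle, has an interior vertex, and has the same three boundary vertices in both graphs.
Choose signatures disjoint from $X$, and replace $X$ by an even triangle on its boundary.
In both graphs each new edge acts as a path of $X$ with the same ends, so the result is a pair of siblings with fewer vertices.

\subsubsection{On the definitions}
Where the wording of~\cite{GPW} leaves room, we have followed the proofs given there.
The proof of Lemma~32 there lets named edges of widgets and gadgets be absent.
The proofs of Lemmas~31 and~32 do not require each piece to meet every named vertex.
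The proofs of Lemmas~33 and~34 apply $\Delta$-irreducibility to compatible templates, hence up to equivalence.
On the remaining points we have taken the stronger reading: the circuits in handcuffs are odd, and both reductions lead to strictly smaller siblings.

\section{Whitney-flips}\label{sec:flips}

In this section $H_1$ and $H_2$ are equivalent $2$-connected graphs without loops.

\subsection{Whitney-flips keeping vertices}

A {\em side} is an edge set with exactly two boundary vertices.
It is {\em common} if it is a side of both graphs.
A {\em lobe} is a side whose interior is non-empty, induces a connected subgraph, and meets every edge of the side.
Every side is a union of lobes with the same boundary and of edges joining its boundary vertices.
A {\em common lobe} is a lobe $X$ of both graphs with $H_1[X]=H_2[X]$ and the same boundary in both.

To {\em redraw} a graph is to replace it by an equivalent one.
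A redrawing {\em keeps} a vertex $u$ if the new graph has a vertex with the same star, and we call that vertex $u$ again.
Redrawing the graphs of a template while keeping the vertices to be split gives a compatible template.

\begin{PR}\label{lobe}
Let $Y$ be a common side with an interior vertex, and let $Z$ be a set of at most two vertices of $H_2$.
Then $H_2$ can be redrawn so that $Y$ contains a common lobe, keeping the vertices of $Z$ and changing neither $H_2[\bar Y]$ nor its boundary.
\end{PR}

If there are at least three vertices, the complement of any edge can serve as $Y$.

Given $v_i\in V(H_i)$ for $i=1,2$, we say that the graphs are in {\em star position} if their vertices can be identified so that $v_1=v_2=:v$ and $H_2$ is obtained from $H_1$ by flipping the petals of a w-star with center $v$.

\begin{PR}\label{star}
Let $v_i\in V(H_i)$ for $i=1,2$.
Let $X_1,\dots,X_k$ $(k\geq0)$ be disjoint common lobes, and suppose that the union $W$ of their interiors contains neither $v_1$ nor $v_2$.
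Then each $H_i$ can be redrawn, keeping $v_i$ and the vertices of $W$, so that either $H_1=H_2$, or the graphs are in star position and no vertex of $W$ is on the boundary of a petal.
\end{PR}

\subsection{Sides}

\begin{LE}\label{sides}
Let $X$ be a side of $H_1$.
\begin{enumerate}[\;\;\;(1)]
\item The blocks of $H_1[X]$ form a chain between the two boundary vertices, and each block is a common side.
\item Suppose that $X$ is common. Replacing $X$ by a new edge $x$ in both graphs gives equivalent $2$-connected graphs. If we redraw one of them and then replace $x$ by $H_i[X]$, either way round, we get a graph equivalent to $H_i$.
\end{enumerate}
\end{LE}
\begin{proof}
(1) The blocks form a chain because $H_1$ is $2$-connected.
So each block $B$ is a side of $H_1$, and $r(B)+r(\bar B)-r(E)=1$ in the cycle matroid.
The graph $H_2[B]$ is equivalent to $H_1[B]$, hence connected.
If $H_2[\bar B]$ has $c$ components, the rank equation reads $|\zB_{H_2}(B)|=c+1$.
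Each component contains at least two boundary vertices, so $c=1$.

(2) A set is a cycle of $H_i$ exactly when its parts in $X$ and in $\bar X$ are both cycles, or both have the two boundary vertices as their vertices of odd degree.
Hence the cycles of $H_i$ determine, and are determined by, the cycles of the two graphs obtained by replacing $X$ or $\bar X$ by an edge.
\end{proof}

\begin{RE}\label{tidy}
If $H_2$ is obtained from $H_1$ by flipping disjoint sides that all have $v$ on their boundary, then $H_1=H_2$ or the graphs are in star position with center $v$.
\end{RE}
\begin{proof}
Unite the sides that have the same boundary, and remove from each the edges joining its boundary vertices.
This does not alter $H_2$, and each set that remains non-empty has an interior vertex.
If such a set contains all edges except those joining its boundary vertices, then flipping it only renames two vertices, and $H_1=H_2$.
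Otherwise the sets form a w-star.
\end{proof}

\subsection{Proofs of Propositions~\ref{lobe} and~\ref{star}}

\begin{proof}[\textbf{Proof of Proposition~\ref{lobe}}]
Choose a minimal common side $X\subseteq Y$ with an interior vertex.
Let $K_i$ be obtained from $H_i$ by replacing $\bar X$ by an edge $f$.
If $K_1$ has no $2$-vertex cut, then $K_1=K_2$ by Theorem~\ref{whitney}, and any lobe in $X$ with the same boundary as $X$ is common.

Otherwise $K_1$ has a side $S\subseteq X$ such that both $S$ and its complement in $K_1$ have interior vertices.
Let $B$ be the block of $K_1\setminus S$ containing $f$.
By Lemma~\ref{sides}(1) it is a side of both $K_1$ and $K_2$.
Thus $X-B$ is a common side of $H_1$ and $H_2$ containing $S$, and minimality gives $B=\{f\}$.
The chain $K_1\setminus S$ has further blocks, and together with $S$ they form a chain in $H_1[X]$.
So $H_1[X]$ has a cut vertex.
Let $P_1,\dots,P_k$ be its blocks, in order.
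They are common sides, so by minimality each is a set of parallel edges.
Also $k\geq3$, since $K_1$ has at least four vertices.

Each $H_i$ is therefore a ring with the $k+1$ members $\bar X,P_1,\dots,P_k$, in some cyclic order.
A set is a cycle of such a ring when its parts in the members are all cycles, or all have the two boundary vertices of the member as their odd vertices.
Hence any cyclic order gives a redrawing of $H_2$.
It keeps the interior vertices of $\bar X$.
With the appropriate direction around the ring, it also keeps every vertex whose two members stay adjacent.

Thus $Z$ prescribes at most two pairs of members that must stay adjacent.
It suffices to find $j$ such that these pairs and $\{P_j,P_{j+1}\}$, viewed as edges on the set of members, form disjoint paths.
Indeed, the paths can then be completed to a cyclic order, and in that order $P_j\cup P_{j+1}$ is a common lobe.
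Any $j$ will do unless the prescribed pairs have the form $\{Q,R\}$ and $\{R,Q'\}$ with $Q\neq Q'$.
In that case choose $j$ so that exactly one of $P_j,P_{j+1}$ lies in $\{Q,Q'\}$.
This is possible because $P_1,\dots,P_k$ include at least one of $Q,Q'$ and, as $k\geq3$, some other member.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{star}}]
We use induction on the number of vertices.
With two vertices, $H_1=H_2$.
Suppose there are more.
If $k=0$, Proposition~\ref{lobe} with $Z=\{v_2\}$ provides a common lobe.
If some $v_i$ is interior to it, we can redraw $H_i$ as $H_{3-i}$ and are done.
So we may assume that $k\geq1$.

Replace $X:=X_k$ by an edge $x$ in both graphs, and apply induction with $X_1,\dots,X_{k-1}$.
We obtain $H_1'$ and $H_2'$, which differ by flipping a possibly empty family of petals.
We now put $X$ back in place of $x$.
Both ways of doing this in $H_i'$ keep $v_i$ if $x$ misses $v_i$, and one of them does in any case.

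Suppose that $x$ misses $v_i$ in $H_i'$ for some $i$.
Put $X$ into $H_{3-i}'$ so as to keep $v_{3-i}$.
Flipping the petals, with $X$ in place of $x$, then gives a suitable redrawing of $H_i$.

Suppose next that $x$ meets $v_i$ in $H_i'$ for both $i$.
Then $x$ lies in no petal, since an edge of a petal meets the center in only one of the two graphs.
Put $X$ into each $H_i'$ so as to keep $v_i$.
If the two insertions agree, we are done, so assume that they differ by the flip on $X$.
If $v_1=v_2$, add $X$ to the sets being flipped.
If $v_1\neq v_2$, then there are no petals and $x$ joins $v_1$ to $v_2$.
Exchanging the names of these two vertices in the second graph makes $v_1=v_2$, and it turns the flip on $X$ into the flip on $\bar X$.
In both cases Remark~\ref{tidy} applies.
The only new boundary vertices are the ends of $x$, which are not in $W$.
\end{proof}

\section{Proof of Theorem~\ref{split}: split siblings}\label{sec:split}

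Equivalent graphs have the same blocks.
Suppose first that $H_1$ has at least two, and let $X$ be one of them.
No block is a single edge, since that edge would be a co-loop of the matroid.
So $|X|,|\bar X|\geq2$, and Proposition~\ref{conn} applies.
As $G_i$ is $2$-connected, the only cut vertex of $H_i$ is $v_i$, and hence $\zB_{G_i}(X)\subseteq\{v_i^-,v_i^+\}$.
By Proposition~\ref{conn}, equality holds, and both $X$ and $\bar X$ contain odd cycles.
By Remark~\ref{common}, the template therefore restricts to inequivalent graphs on $X$ and on $\bar X$.
So the siblings can be reduced.

We may now assume that $H_1$ and $H_2$ are $2$-connected, and that no compatible template has $H_1=H_2$.
(If $v_i$ misses the unique block, then $\alpha_i$ consists of loops, and we move $v_i$ into the block.)
By Proposition~\ref{star} with $k=0$, some compatible template is in star position.
Choose one with as few edges in petals as possible.
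Then (N1) holds.

Every set considered in (N2) is a $2$-separation that contains a lobe $Y$ with the same boundary.
So it suffices to find handcuffs in such a lobe.
Let $I$ be the interior of $Y$, and let $D_i$ be the set of edges of $Y$ that meet the center in $H_i$.
Then $D_1$ and $D_2$ partition $\delta(I)$, and $\alpha_i\cap Y\subseteq D_i$.

Suppose that $\alpha_i\cap Y$ is $\emptyset$ or $D_i$.
Flip $Y$ in $H_i$ and, in the second case, add the cut $\delta(I)$ to $\alpha_i$.
This gives a compatible template in which $Y$ has been removed from its petal, contrary to our choice.
Hence, for $i=1,2$, the set $D_i$ contains an edge in $\alpha_i$ and an edge outside $\alpha_i$.
Complete these two edges to a circuit $C_i$ by a path in a fixed spanning tree of $I$.
Each $C_i$ is $(\alpha_1\tr\alpha_2)$-odd and uses exactly one boundary vertex, and the two circuits use different ones.
Two paths in a tree either intersect in a path, or are disjoint and joined by a path of the tree.
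So $Y$ has handcuffs in both graphs, and the siblings are nova siblings.\qed

\section{Proof of Theorem~\ref{quad}: quad siblings}\label{sec:quad}

Throughout this section $G_1$ and $G_2$ are quad siblings that represent a $3$-connected non-graphic matroid $M$ and are not $\Delta$-reducible.
In particular $|E|\geq4$.
These assumptions persist when we pass to a compatible template, exchange the indices $1$ and $2$, or exchange the names $(v_i,\alpha_i)$ and $(w_i,\beta_i)$.
We do all three freely.

\subsection{Templates}

Call $v_1,w_1,v_2,w_2$ the four {\em marks}, and call $\alpha_1,\beta_1,\alpha_2,\beta_2$ their respective {\em sets}.
A cycle of $H_1$ is {\em odd at} a mark if it contains an odd number of edges from the set of that mark.
By Remarks~\ref{common} and~\ref{splitting}, the cycles of $M$ are the cycles of $H_1$ that are odd at no mark.

\begin{RE}\label{basic}\
\begin{enumerate}[\;\;\;(1)]
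\item Every cycle of $H_1$ is odd at an even number of marks.
\item The loops of $H_1$ are among four edges $\ell_1\in\alpha_1\cap\alpha_2$, $\ell_2\in\alpha_1\cap\beta_2$, $\ell_3\in\beta_1\cap\alpha_2$ and $\ell_4\in\beta_1\cap\beta_2$.
\item Every terminal has degree at least three. Each $H_i$ is connected, and its cut vertices are marks.
\end{enumerate}
\end{RE}
\begin{proof}
Part (1) holds because $\Gamma$ is a cut.
A loop of $H_1$ is not a cycle of $M$, and it lies in at most one of $\alpha_i,\beta_i$ for each $i$.
By (1) it lies in exactly one for each $i$.
Two loops in the same sets would form a cycle of $M$, so (2) follows.

If a terminal, say $v_1^-$ or $v_1^+$, had an empty star, then $\alpha_1$ would be a cut of $H_1$.
By (1), every cycle of $G_2$ would be a cycle of $M$, and $M$ would be graphic.
So the stars of the terminals are non-empty co-cycles, and they have at least three edges.
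The rest of (3) holds because $G_i$ is $2$-connected.
\end{proof}

We shall reach one of two normal forms, which play the roles of types I and II in~\cite{GPW}.
In both, $H_1$ and $H_2$ have the same vertex set.

A template has {\em type A} if either $H_1=H_2$, or $v_1=v_2=:v$, $w_1=w_2=:w$, and $H_2$ is obtained from $H_1$ by exchanging $v$ and $w$ on a set $F$ of non-loop edges with $\zB_{H_1}(F)\subseteq\{v,w\}$.
In the first case we put $F=\emptyset$.

A template has {\em type B} if $v_1=v_2=:v$, the vertices $v,w_1,w_2$ are distinct, and the following holds for some non-empty $J\subseteq\{1,2\}$.
For $j\in J$, the vertex $w_j$ has exactly two neighbours, $v$ and $z_j$.
The $z_j$ are distinct and unmarked.
The graph $H_2$ is obtained from $H_1$ by flipping $\delta(w_j)$ for each $j\in J$.

\subsection{The proof}

Theorem~\ref{quad} is the combination of the next three lemmas.

\begin{LE}\label{normal}
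Some compatible template has type A or type B.
\end{LE}
\begin{LE}\label{typeA}
A template of type A gives shuffle, tilt or twist siblings.
\end{LE}
\begin{LE}\label{typeB}
A template of type B gives widget or gadget siblings.
\end{LE}

\subsection{Technical lemmas}

Let $I$ be a non-empty vertex set inducing a connected subgraph of $H_1$, and let $X$ be the set of edges meeting $I$.
We call $I$ a {\em patch} if $H_1[X]=H_2[X]$ and the vertices of $I$ have the same stars in both graphs and are marked in neither.
The {\em weight} of $I$ is its number of neighbours, where a neighbour counts twice if it is marked in both $H_1[X]$ and $H_2[X]$.

\begin{LE}\label{four}
Every patch has weight at least four.
\end{LE}
\begin{proof}
Let $e$ and $f$ be edges from $I$ to the same neighbour $p$.
Complete them to a circuit $C$ by a path in $I$.
The only vertex of $C$ that can be marked is $p$.
By Remark~\ref{basic}(1), either $C$ is odd at no mark, or $p$ is marked in both graphs and $C$ is odd at both of these marks.
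In the first case $e$ and $f$ share their outer end in both $G_1$ and $G_2$, and in the second case they share it in neither.
Consequently $G_1[X]=G_2[X]$, and the number of neighbours of $I$ in this graph is at most the weight of $I$.
By Remark~\ref{common}, $X$ contains no odd cycle.

Suppose the weight is at most three.
Then $X$ misses one of the four terminals of $G_1$.
So $X$ and $\bar X$ each contain a star, and $|X|,|\bar X|\geq3$.
By Proposition~\ref{conn}, $I$ has exactly three neighbours in each $G_i$, and they form the boundary of $X$.
Thus the siblings are $\Delta$-reducible, a contradiction.
\end{proof}

\begin{LE}\label{blocks}
Either $H_1$ is $2$-connected, or we can name the marks so that there are exactly two blocks $B_1,B_2$, the cut vertex of $H_i$ is $v_i$, and the marks in $B_j$ are $v_1,v_2,w_j$.
\end{LE}
\begin{proof}
Suppose that a block $B$ misses a mark of each graph, say $w_1$ and $w_2$.
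Then $\zB_{G_1}(B)\subseteq\{v_1^-,v_1^+\}$ by Remark~\ref{basic}(3).
A cycle of $G_1$ inside $B$ can be odd only at $v_2$, so it is a cycle of $M$ by Remark~\ref{basic}(1).
Moreover $|B|\geq2$, as $M$ has no co-loop, and $\bar B$ contains the star of $w_1^-$.
This contradicts Proposition~\ref{conn}.

So every block contains both marks of $H_1$ or both marks of $H_2$.
Two blocks share at most one vertex, and cut vertices are marks.
The lemma follows.
\end{proof}

\begin{LE}\label{unmarked}
If for some block $B$ the graphs $H_1[B]$ and $H_2[B]$ have a common lobe with no mark in its interior, then some compatible template has type A.
\end{LE}
\begin{proof}
The interior of the lobe is a patch with two neighbours.
By Lemma~\ref{four}, its boundary in $H_i$ is $\{v_i,w_i\}$ for $i=1,2$.
By Lemma~\ref{blocks}, $B$ is the only block.

Let $Y$ be the rest of $B$, which is a common side with the same boundary.
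If $Y$ has an interior vertex, Proposition~\ref{lobe} with $Z=\{v_2,w_2\}$ gives a further common lobe inside $Y$.
It has no interior mark, so it too has boundary $\{v_i,w_i\}$.
Remove it from $Y$ and repeat.
At the end, $H_1$ and $H_2$ consist of the same lobes and edges between their two marks.
They can differ only in which way round the lobes are attached, so the template has type A.
\end{proof}

\subsection{Proofs of Lemmas~\ref{normal}, \ref{typeA} and~\ref{typeB}}

\begin{proof}[\textbf{Proof of Lemma~\ref{normal}}]
Suppose that no compatible template has type A.
By Lemma~\ref{unmarked}, every common lobe of a block has an interior mark, in every compatible template.

\begin{claim*}
Each block $B$ can be redrawn in $H_1$ and $H_2$, keeping its marks, so that one of the following holds:
\begin{enumerate}[\;\;\;(a)]
\item $H_1[B]=H_2[B]$;
\item $B$ is the only block, and it has two disjoint common lobes whose interiors contain $w_1$ and $w_2$ respectively, and no other mark.
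\end{enumerate}
\end{claim*}

If $B$ has two vertices, (a) holds.
Otherwise Proposition~\ref{lobe} gives a common lobe.
If the rest of $B$ has no interior vertex, (a) holds.
Otherwise Proposition~\ref{lobe} gives a second common lobe, disjoint from the first.
If, for some $i$, all marks of $H_i$ in $B$ are interior to these lobes, redraw $H_i[B]$ as $H_{3-i}[B]$ to get (a).
If not, each graph has a mark in $B$ that is interior to neither lobe, and we name these marks $v_1$ and $v_2$.
The two lobes must then contain $w_1$ and $w_2$, one each.
So $B$ contains all four marks, and (b) holds by Lemma~\ref{blocks}.
This proves the claim.

\medskip\noindent
\textbf{Case 1:} There are two blocks $B_1,B_2$, as in Lemma~\ref{blocks}.

By the claim we may assume that $H_1[B_j]=H_2[B_j]$ for $j=1,2$.
If this graph has only two vertices, we can identify them so that $v_1=v_2$ in $B_j$.
Suppose that it has more vertices and that $v_1\neq v_2$ in $B_j$.
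Since $B_j$ carries three marks, a component of its unmarked vertices would be a patch of weight at most three.
So $B_j$ has exactly the three vertices $v_1,v_2,w_j$.
Exchanging the names of $v_1$ and $v_2$ in $H_2[B_j]$ makes them agree, and then $H_2[B_j]$ is obtained from $H_1[B_j]$ by flipping $\delta(w_j)$.
Since $H_1\neq H_2$, this happens for at least one $j$, and the template has type B.

\medskip\noindent
\textbf{Case 2:} There is one block.

Since $H_1\neq H_2$, outcome (b) holds.
Apply Proposition~\ref{star} to its two lobes.
We obtain a compatible template in star position with center $v=v_1=v_2$, in which $w_1$ and $w_2$ are distinct vertices and are on the boundary of no petal.
In each petal, one boundary vertex is marked only in $H_1$, and the other only in $H_2$.

If a petal contained neither $w_1$ nor $w_2$, a component of its interior would be a patch of weight two.
If a petal contained both, it would therefore be the only petal.
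Its complement has an interior vertex, as $H_1\neq H_2$, and a component of that interior would be a patch of weight three.
So each petal contains exactly one $w_j$.
Any other interior vertex of the petal would lie in a patch of weight at most three.
Hence the petal is $\delta(w_j)$, and the template has type B.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{typeA}}]
Let $Z$ be the set of marked vertices.
Exchange $\alpha_2\cap F$ with $\beta_2\cap F$, and call the resulting sets $\alpha_2'$ and $\beta_2'$.
This does not change the sum $\Gamma$, and in $H_1$ the non-loop edges of each of $\alpha_1,\beta_1,\alpha_2',\beta_2'$ now meet the corresponding mark.
Write $\Gamma=\delta_{H_1}(U)$.
After swaps, made at marks of $H_1$ when $|Z|=2$, we have $U\cap Z=\emptyset$.

For $s\in Z$, let $\varphi_s\subseteq\delta_{H_1}(s)$ be the sum of those of $\alpha_1,\beta_1,\alpha_2',\beta_2'$ whose mark is at $s$, with loops omitted.
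The sum of the $\varphi_s$ is $\delta(U)$.
Let $X$ consist of the edges meeting $U$ and the edges of the sets $\varphi_s$.
An edge with no end in $Z$ has both or neither of its ends in $U$.
An edge $sy$ with $s\in Z$ and $y\notin Z$ lies in $\varphi_s$ exactly when $y\in U$.
An edge $ss'$ with $s,s'\in Z$ lies in both or neither of $\varphi_s,\varphi_{s'}$.
Therefore
\[
\zB_{H_1}(X)\subseteq Z\qquad\text{and}\qquad X\cap\delta_{H_1}(s)=\varphi_s\quad(s\in Z).
\]
Let $F_1$ and $F_2$ be disjoint copies of the subgraphs of $H_1$ formed by $X$ and by the other non-loop edges, each with a copy of every vertex of $Z$.

If $|Z|=4$, then $F=\emptyset$, and the split at each mark separates $F_1$ from $F_2$.
This is a tilt, with $(a,b,c,d)=(v_1,w_1,v_2,w_2)$ and $(e,f,g,h)=(\ell_1,\ell_2,\ell_3,\ell_4)$.

If $|Z|=3$, then $F=\emptyset$, and we may assume that $v_1=v_2$.
The splits at $w_1$ and $w_2$ separate $F_1$ from $F_2$.
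The sets $\alpha_1$ and $\alpha_2$ agree on $F_2$, and they are complementary among the edges of $F_1$ at $v_1$.
Split $v_1$ in each $F_j$ into $b_j$ and $c_j$, as it is split in $G_1$.
This is a twist, with $a=w_1$, $d=w_2$ and $(e,f,g,h)=(\ell_3,\ell_4,\ell_1,\ell_2)$.

If $|Z|=2$, we may assume that $v_1=v_2$ and $w_1=w_2$.
Call the terminals $v^-,v^+,w^-,w^+$ by the names $a,b,c,d$.
Then $G_2$ is obtained from $G_1$ by applying $(ab)(cd)$ to the edges of $X$, and then $(ac)(bd)$ to the edges of $F\cup\{\ell_2,\ell_3\}$.
Both sets have their boundary among the terminals.
Classifying the edges by membership in these two sets gives a shuffle.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{typeB}}]
By symmetry assume that $2\in J$, and let $Z=\{v,w_1,w_2\}$.
We first arrange that $\Gamma=\emptyset$.
Write $\Gamma=\delta_{H_1}(U)$ with $z_2\notin U$.
After swaps at $v_1$, $w_1$ and $w_2$ we have $U\cap Z=\emptyset$.
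Every edge of $\Gamma$ meets $Z$ in $H_1$, so $U$ is a union of components of $H_1-Z$.
A component containing no $z_j$ would be a patch with neighbours in $\{v,w_1\}$, and so of weight at most three.
Thus either $U=\emptyset$, or $J=\{1,2\}$ and $U$ is the component containing $z_1$.
In the latter case the cut $\delta_{H_1}(U\cup\{w_1\})$ is contained in $\delta_{H_1}(v)$.
Adding it to $\alpha_1$ and swapping at $w_1$ gives a compatible template with $\Gamma=\emptyset$.

Now every edge lies in an even number of the four sets.
No two parallel edges of $H_1$ lie in exactly the same sets, since they would form a cycle of $M$.
Let $j\in J$.
An edge $vw_j$ of $H_1$ meets only the marks $v_1$ and $w_j$, so it lies in $\alpha_1$ and $\beta_j$, or in none of the sets.
There is at most one edge of each kind, and we name them $a_j$ and $b_j$.
Likewise, an edge $z_jw_j$ of $H_1$ lies in $\alpha_2$ and $\beta_j$, or in none of the sets, which gives $c_j$ and $d_j$.

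If $1\notin J$, a non-loop edge of $\beta_1$ misses $w_2$, so it lies in exactly one of $\alpha_1$ and $\alpha_2$ and joins $w_1$ to $v$.
There is at most one such edge $e\in\alpha_1$, and at most one such edge $f\in\alpha_2$.

Every remaining non-loop edge lies outside $\beta_1\cup\beta_2$, and hence in both or neither of $\alpha_1$ and $\alpha_2$.
Let $\gamma$ be the set of those that lie in both.
Together with Remark~\ref{basic}(2), this is the template of a widget if $J=\{2\}$, and of a gadget if $J=\{1,2\}$.
\end{proof}

\end{document}
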